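\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\id}{\mathord{\operatorname{id}}}
\newcommand{\op}{^{\text{\rm op}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\rL}{\mathord{\text{\rm L}}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\recht}{\rightarrow}
\newcommand{\embed}{\prec}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
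\newcommand{\Mtil}{\widetilde{M}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\vphi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\LARGE\bf Property (T) II$_1$ factors that are not \vspace{0.5ex}\\ von Neumann equivalent to a group factor}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We construct II$_1$ factors with property (T) that are not von Neumann equivalent to any group von Neumann algebra, to any cocycle crossed product of an amenable algebra by a countable group, or to the von Neumann algebra of any compact quantum group of Kac type. Every separable II$_1$ factor embeds into such a factor. The obstruction is that all W$^*$-correlations of the factor with itself admit central vectors for one fixed non-amenable subfactor.
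\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and statement of main results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Property (T) for II$_1$ factors was defined by Connes and Jones \cite{CJ85}, who proved that for a group $\Gamma$ with infinite conjugacy classes (icc), the factor $\rL \Gamma$ has this property exactly when $\Gamma$ is a Kazhdan group. It is a basic problem to decide how far a property (T) factor can be from a group factor. Other examples are obtained from twisted group algebras, from amplifications and finite index inclusions, and from discrete quantum groups \cite{VV18}. Chifan, Drimbe and Ioana \cite{CDI22} showed that every separable II$_1$ factor sits inside one with property (T).

Without the requirement of property (T), there is a long line of results separating II$_1$ factors from groups. Connes \cite{Co75} found factors that are not anti-isomorphic to themselves and therefore are neither group factors nor group measure space factors. Twisted group algebras were excluded in \cite{Io10}, and their amplifications in \cite{DoV24}. Recently, Fern\'andez Quero, Ioana and Tan \cite{FIT26} constructed II$_1$ factors that are not virtually isomorphic to any crossed product by an action of an infinite group. Their examples are amalgamated free products and do not have property (T).

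All these results compare II$_1$ factors up to isomorphism, amplification or finite index. Ishan, Peterson and Ruth \cite{IPR19} introduced the much coarser relation of \emph{von Neumann equivalence}. It identifies virtually isomorphic factors, but also the factors of any two measure equivalent icc groups. Drimbe and Vaes \cite{DrV25} describe it as the existence of a special kind of bimodule, called a \emph{W$^*$-correlation} (see Definition \ref{def.corr}), and use this to distinguish between tensor products and graph products. A very weak form of the statement that property (T) factors come from groups would then be that each of them is von Neumann equivalent to a group factor. We show that even this fails.

\begin{theorem}\label{thm.A}
Every separable II$_1$ factor embeds into a II$_1$ factor $M$ with property (T) that is not von Neumann equivalent to any II$_1$ factor of one of the following forms.
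\begin{itemize}
\item A cocycle crossed product $A \rtimes G$ of an amenable tracial von Neumann algebra $A$ by a countable group $G$. This includes all group factors and group measure space factors, twisted or not.
\item The von Neumann algebra $\rL^\infty(\mathbb{G})$ of a compact quantum group of Kac type.
\end{itemize}
\end{theorem}

The comultiplication of a group factor $N$ turns the coarse bimodule $\rL^2(N) \ot \rL^2(N)$ into a W$^*$-correlation of $N$ with itself. We deduce Theorem \ref{thm.A} from the following result, which says that $M$ has no W$^*$-correlation of this kind.

\begin{theorem}[{See Theorem \ref{thm.central}}]\label{thm.B}
For every separable II$_1$ factor $N_0$, there is a II$_1$ factor $M \supset N_0$ with property (T) such that every W$^*$-correlation of $M$ with itself is generated, as a right $M$-module, by its $N_0$-central vectors.
\end{theorem}

Amenability of $A$ plays no special role in Theorem \ref{thm.A}.

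\begin{corollary}\label{cor.C}
Let $N_0 \subset M$ be as in Theorem \ref{thm.B}. If $M$ is von Neumann equivalent to a II$_1$ factor that is a cocycle crossed product $A \rtimes G$, then $N_0$ is isomorphic to a possibly non-unital von Neumann subalgebra of $\M_k(\C) \ot A$ for some $k$.

In particular, for every separable tracial von Neumann algebra $A$, there is a II$_1$ factor with property (T) that is not von Neumann equivalent to any II$_1$ factor of the form $A \rtimes G$.
\end{corollary}

The proof of Theorem \ref{thm.B} has two parts. In the first, we take a II$_1$ factor $D \supset N_0$ generated by finitely many symmetries and, by amalgamated free products, we place each symmetry $s$ inside its own rigid group factor $W_s$. A W$^*$-correlation has to respect every $W_s$. The symmetries satisfy linear relations $s'' = (s+s')/\sqrt{2}$, which distinct elements of a group never do, and these relations produce the central vectors. Amalgams of property (T) factors were used to exclude crossed product decompositions in \cite{FIT26}, by a different mechanism. The idea of recognizing a subalgebra by its number of tensor factors comes from \cite{OP03} and, for W$^*$-correlations, from \cite{DrV25}.

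The resulting amalgamated free product $P$ does not have property (T). In the second part, carried out in Section \ref{sec.filling}, we embed $P$ into a property (T) factor in such a way that tensor products of rigid factors can still be located inside $P$. This is modeled on \cite{CIOS21,CDI22}, where Dehn fillings and the Cohen-Lyndon property give property (T) factors containing an infinite tensor power of a given algebra. We need a free product instead of the tensor power.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

All modules are Hilbert spaces with normal actions and all submodules are closed. All II$_1$ factors have separable predual.

\subsection{Intertwining by bimodules}

Let $B \subset M$ be tracial von Neumann algebras. An $A$-$M$-bimodule $K$ that is finitely generated over $M$ has the form $q(\C^k \ot \rL^2(M))$, where $A$ acts through a normal unital $*$-homomorphism $\theta : A \recht q(\M_k(\C) \ot M)q$. By Popa's theorem \cite[Section 2]{Po03}, exactly one of the following holds.
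\begin{itemize}
\item $K$ contains a non-zero $A$-$B$-subbimodule that is finitely generated over $B$. We then write $\theta(A) \embed_M B$.
\item There is a net $a_n \in \cU(A)$ with $\|E_B(x \, \theta(a_n)_{ij} \, y)\|_2 \recht 0$ for all $x,y \in M$ and all $i,j$.
\end{itemize}

\begin{lemma}\label{lemma.known}
Let $A \subset q(\M_k(\C) \ot M)q$ be a II$_1$ factor with property (T).
\begin{enumerate}
\item If $M$ is generated by an increasing sequence of subalgebras $M_n$, then $A \embed_M M_n$ for some $n$.
\item If $M = M_1 *_B M_2$, then $A \embed_M M_1$ or $A \embed_M M_2$.
\item If $M = M_0 \ovt \rL \Lambda$ with $\Lambda$ a hyperbolic group and if $A = A_1 \ovt A_2$ for II$_1$ factors $A_i$ with property (T), then $A_1 \embed_M M_0$ or $A_2 \embed_M M_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement 1 holds because $\id \ot E_{M_n} \recht \id$ uniformly on the unit ball of $A$. Statement 2 is \cite[Theorem 4.3]{IPP05}, see also \cite[Theorem 5.4]{PV09}.

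To prove 3, we may assume that $k=1$ and that $M_0$ is separable. Suppose that $A_1 \not\embed_M M_0$. By \cite[Corollary F.14]{BO08}, there is an abelian subalgebra $A_0 \subset A_1$ with $A_0 \not\embed_M M_0$. By \cite[Theorem 1.4]{PV12}, the normalizer of such an algebra is amenable relative to $M_0$. So the same holds for $A_2$, and $q \rL^2(\langle M,e_{M_0} \rangle) q$ has almost $A_2$-central unit vectors. Property (T) yields a non-zero $A_2$-central vector, which means that $A_2 \embed_M M_0$.
\end{proof}

\subsection{Coarse bimodules and mixing}\label{subsec.mixing}

An $A$-$C$-bimodule is \emph{coarse} if it is contained in a multiple of $\rL^2(A) \ot \rL^2(C)$. Coarse bimodules remain coarse when we restrict to subalgebras or take a relative tensor product with any other bimodule. A bimodule of the form $\rL^2(A) \ot_F \cK \ot_F \rL^2(C)$ with $F$ finite dimensional is coarse.

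We say that a bounded net $(a_n)$ in $C$ \emph{mixes} the $A$-$C$-bimodule $\cH$ if
$$\sup_{x \in A, \, \|x\| \leq 1} |\langle x \xi a_n,\eta \rangle| \recht 0 \quad\text{for all}\;\; \xi,\eta \in \cH \; .$$
It suffices to check this on a total set of vectors. We use the following facts without further mention.
\begin{itemize}
\item The property passes to direct sums, to subbimodules and to subalgebras of $A$.
\item It passes from $\cH$ to $\cK \ot_A \cH$, for any $A'$-$A$-bimodule $\cK$. Indeed, for right bounded $\mu,\mu' \in \cK$, we have $\langle x (\mu \ot \xi) a_n, \mu' \ot \eta \rangle = \langle \langle \mu', x\mu \rangle_A \, \xi a_n,\eta\rangle$.
\item A bounded net that tends weakly to $0$ mixes every coarse bimodule.
\item If $A,C \subset M$ and $(a_n)$ mixes the subbimodule $\cH \subset \rL^2(M)$, then $\|E_A(x a_n y)\|_2 \recht 0$ for all $x \in M \cap \cH$ and $y \in M$.
\end{itemize}

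\subsection{W$^*$-correlations}

\begin{definition}\label{def.corr}
Let $M$ and $N$ be II$_1$ factors. A \emph{W$^*$-correlation} between $M$ and $N$ is a non-zero $M$-$N$-bimodule $H$, equipped with a commuting right action of a tracial von Neumann algebra $Q$, such that $H$ is a finitely generated left $M \ovt Q\op$-module and a finitely generated right $N \ovt Q$-module.
\end{definition}

Two II$_1$ factors are von Neumann equivalent if and only if there is a W$^*$-correlation between them \cite{DrV25}.

The contragredient $\overline{H}$ of a W$^*$-correlation is again one. So is the composition $H_1 \ot_N H_2$, with the algebra $Q_1 \ovt Q_2$. Indeed, $H_1$ is a right submodule of a finite multiple of $\rL^2(N) \ot \rL^2(Q_1)$, so that $H_1 \ot_N H_2$ is a right submodule of a finite multiple of $\rL^2(Q_1) \ot H_2$. The same argument works on the left.

For the rest of this section, fix a W$^*$-correlation $H$ of $M$ with itself. \emph{Subbimodules of $H$ are always assumed to be $Q$-invariant.} Let $A,C \subset M$ be von Neumann subalgebras. We call an $A$-$C$-subbimodule \emph{right finite} if it is finitely generated over $C \ovt Q$, and \emph{left finite} if it is finitely generated over $A \ovt Q\op$. We denote by
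$$\cR(A,C) \quad\text{and}\quad \cL(A,C)$$
the closed linear span of all right finite, resp.\ all left finite, $A$-$C$-subbimodules. Both spaces are invariant under every bounded operator that commutes with the left $A$-action and the right actions of $C$ and $Q$. Every statement about $H$ has a symmetric version, obtained by applying it to $\overline{H}$.

If $A$ is a II$_1$ factor, a non-zero $A \ovt Q\op$-module is never finitely generated over $Q\op$. Hence,
\begin{equation}\label{eq.nondeg}
\cR(A,\C 1) = \{0\} \quad\text{for every II$_1$ subfactor}\;\; A \subset M \; .
\end{equation}
We write $e_K$ for the orthogonal projection onto a closed subspace $K \subset H$.

\begin{lemma}\label{lemma.escape}
Let $K \subset H$ be a finitely generated right $C \ovt Q$-submodule. Let $z_n \in M \ovt Q$ be a bounded net with $\|E_{C \ovt Q}(y z_n)\|_2 \recht 0$ for all $y \in M \ovt Q$. Then $\|e_K(\eta z_n)\| \recht 0$ for all $\eta \in H$.
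\end{lemma}
\begin{proof}
We may assume that $K$ is generated by one vector $\zeta = \zeta p$, where $p \in C \ovt Q$ is a projection and $\|\zeta b\| = \|p b\|_2$ for all $b \in C \ovt Q$. We may also assume that $\eta$ is right $M \ovt Q$-bounded. There is then a $c \in \rL^2(M \ovt Q)$ such that $\langle \eta y,\zeta \rangle = \tau(cy)$ for all $y \in M \ovt Q$. It follows that $\|e_K(\eta z_n)\| \leq \|E_{C \ovt Q}(c z_n)\|_2 \recht 0$.
\end{proof}

\begin{lemma}\label{lemma.orth}
Let $A,A',C \subset M$ be von Neumann subalgebras and $x \in M$. Assume that there is a sequence $a_n \in \cU(A)$ with $\|E_{A'}(x a_n y)\|_2 \recht 0$ for all $y \in M$. Then
$$\cL(C,A) \perp \cR(C,A') \, x \quad\text{and}\quad \cR(A,C) \perp x^* \, \cL(A',C) \; .$$
\end{lemma}
\begin{proof}
By symmetry it is enough to prove the first relation. Let $K$ be a left finite $C$-$A$-subbimodule, with an orthonormal basis $\eta_1,\ldots,\eta_k$ over $C \ovt Q\op$. Let $\xi \in K$ be left bounded. The vectors $\xi a_n$ are left bounded with the same bound, so that $\xi a_n = \sum_j c_{j,n} \eta_j$, where $c_{j,n} \in C \ovt Q\op$ and $\kappa := \sup_{j,n} \|c_{j,n}\| < \infty$. Let $K'$ be a right finite $C$-$A'$-subbimodule and $\zeta \in K'$. Since $c_{j,n}^* \zeta \in K'$, we get
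$$|\langle \zeta x,\xi \rangle| = \Bigl| \sum_j \langle c_{j,n}^* \zeta , \eta_j a_n^* x^* \rangle \Bigr| \leq \kappa \, \|\zeta\| \sum_j \|e_{K'}(\eta_j a_n^* x^*)\| \; .$$
The right hand side tends to $0$ by Lemma \ref{lemma.escape}.
\end{proof}

\begin{lemma}\label{lemma.twosided}
Let $\cA$ be a family of von Neumann subalgebras of $M$, let $A \in \cA$ and $C \subset M$. Assume that the spaces $M \, \cL(A',C)$, $A' \in \cA$, together are total in $H$. Assume that there is a sequence $a_n \in \cU(A)$ such that $\|E_{A'}(x a_n y)\|_2 \recht 0$ for all $y \in M$ and $A' \in \cA$, where $x \in M$ if $A' \neq A$ and $x \in M \ominus A$ if $A' = A$. Then $\cR(A,C) \subset \cL(A,C)$.
\end{lemma}
\begin{proof}
The projection onto $\cL(A,C)$ leaves $\cR(A,C)$ invariant. So it suffices to show that a vector $\xi \in \cR(A,C)$ orthogonal to $\cL(A,C)$ is zero. By Lemma \ref{lemma.orth}, $\xi$ is also orthogonal to $(M \ominus A) \cL(A,C)$ and to $M \cL(A',C)$ for all $A' \neq A$. Hence $\xi = 0$.
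\end{proof}

\subsection{Relatively hyperbolic groups}\label{subsec.groups}

We need the following two theorems.
\begin{enumerate}
\item[(G1)] For every finitely generated group $F$ and every non-elementary hyperbolic group, the latter has a quotient $G$ that contains $F$ as a proper subgroup and is hyperbolic relative to $F$ \cite[Theorem 1.1]{AMO06}. In particular, $G$ can be taken to be a Kazhdan group.
\item[(G2)] Let $G$ be hyperbolic relative to $F$. There is a finite subset of $F - \{e\}$ such that the following holds for every normal subgroup $F_0 \lhd F$ that avoids it. Denote by $G_0$ the normal closure of $F_0$ in $G$. Then $G_0 \cap F = F_0$ and $G/G_0$ is hyperbolic relative to $F/F_0$ \cite[Theorem 1.1]{Os07}. Moreover, there is a set $T \ni e$ of representatives for the left cosets of $F G_0$ such that $G_0$ is the free product of its subgroups $t F_0 t^{-1}$, $t \in T$. This is the Cohen-Lyndon property proved in \cite{Su19}.
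\end{enumerate}
Recall from \cite{Os06} that if $G$ is hyperbolic relative to $F$, then $F \cap g F g^{-1}$ is finite for all $g \in G - F$, and that $G$ is hyperbolic when $F$ is.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Embedding into property (T) factors by Dehn filling}\label{sec.filling}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we prove the following.

\begin{proposition}\label{prop.filling}
Every finitely generated II$_1$ factor $P$ is contained in a finitely generated II$_1$ factor $M$ with property (T) such that the following holds.
\begin{enumerate}
\item The $P$-$P$-bimodule $\rL^2(M) \ominus \rL^2(P)$ is coarse.
\item Let $Q$ be a tracial von Neumann algebra and let $A = A_1 \ovt A_2$, where the $A_i$ are II$_1$ factors with property (T). If $A \subset q (M \ovt Q) q$ and $A_i \not\embed_{M \ovt Q} Q$ for $i = 1,2$, then $A \embed_{M \ovt Q} P \ovt Q$.
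\end{enumerate}
\end{proposition}

Replacing $Q$ by $\M_k(\C) \ot Q$, statement 2 also holds for subalgebras of amplifications of $M \ovt Q$.

\subsection{Free products of characters}

A \emph{character} of a group is a normalized, conjugation invariant, positive definite function. Given characters $\psi_t$ of groups $F_t$, their free product is the character of $*_t F_t$ given by the natural representation in the free product of the GNS von Neumann algebras.

\begin{lemma}\label{lemma.invariance}
Let $G_0 = *_{t \in T} F_t$ be a free product of non-trivial groups with trivial center and let $\Psi$ be a free product of characters of the $F_t$. Let $\al$ be an automorphism of $G_0$ whose restriction to $F_t$ equals $\Ad k_t$ for some $k_t \in G_0$, for all $t \in T$. Then $\Psi \circ \al = \Psi$.
\end{lemma}
\begin{proof}
Note that $\al^{-1}$ equals $\Ad l_t$ on $F_t$, where $l_t = \al^{-1}(k_t^{-1})$. Let $J \subset T$ be finite. Both $\al$ and $\al^{-1}$ preserve the kernel of the retraction of $G_0$ onto $G_J := *_{t \in J} F_t$. So $\al$ induces an automorphism $\al_J$ of $G_J$ of the same form. For a given $g \in G_0$, we have $\al_J(g) = \al(g)$ when $J$ is large enough. We may thus assume that $T$ is finite.

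Conjugation by the $k_t$ and by the $l_t$ defines mutually inverse automorphisms of $*_t (F_t \times \Z)$. Replacing $F_t$ by $F_t \times \Z$ and extending the characters by zero, we may therefore assume that the free factors are freely indecomposable and not cyclic. By the theorem of Fouxe-Rabinovitch \cite{FR40} (see also \cite{Gi87}), we can then write $\al = \al_1 \circ \al_2$, where $\al_2$ permutes the free factors and $\al_1$ is a product of partial conjugations. Here a partial conjugation conjugates one free factor by an element of another one and fixes all remaining factors. Since $\al$ and $\al_1$ act by a conjugation on every free factor, $\al_2$ restricts to an inner automorphism of every free factor. So $\al_2$ preserves $\Psi$. Partial conjugations preserve $\Psi$ as well, because a free family of subalgebras stays free when one of them is conjugated by a unitary in another.
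\end{proof}

\subsection{The construction}

By (G1), take a Kazhdan group $G$ that is hyperbolic relative to a free subgroup $F$ of rank two. Let $a_1,\ldots,a_n$ be generators of $P$ with $0 \leq a_j \leq 1$. Since $F$ is residually finite, we can choose $F_0 \lhd F$ as in (G2), of finite index $d$ and of rank $r \geq n$. Take $G_0$ and $T$ as in (G2). The group $\Lambda := G/G_0$ is hyperbolic.

Put $a_j = 0$ for $n < j \leq r$. Let $y_1,\ldots,y_r$ be free generators of $F_0$ and define $\pi : F_0 \recht \cU(P)$ by $\pi(y_j) = \exp(i a_j)$. Then $\pi(F_0)'' = P$, so that $\vphi := \tau \circ \pi$ is an extremal character. Also $\vphi(y_j) \neq 0$ for all $j$.

We may assume that the $d$ characters $\vphi \circ \Ad h$, $h \in F/F_0$, are distinct. Indeed, $H_1(F_0,\Q) \cong \Q \oplus \Q[F/F_0]$ is a faithful $F/F_0$-module. So for every $h \in F - F_0$, some $h y_j h^{-1} y_j^{-1}$ is non-zero in the abelianization of $F_0$. For almost every homomorphism $\chi : F_0 \recht \T$, the character $\chi \vphi$ then takes different values at $y_j$ and $h y_j h^{-1}$, and we replace $\pi$ by $\chi \pi$.

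Let $\psi$ be the average of these $d$ characters. It is invariant under $\Ad F$. Since distinct extremal characters are disjoint, the GNS von Neumann algebra $S$ of $\psi$ is a direct sum of $d$ copies of $P$, and $F/F_0$ permutes the summands freely and transitively. Let $p \in S$ be the central projection corresponding to $\vphi$. We identify $P = Sp$.

Transport $\psi$ to every $t F_0 t^{-1}$, $t \in T$, and let $\Psi$ be the free product character of $G_0$. We claim that $\Psi$ is invariant under $\Ad g$ for all $g \in G$. Write $g t = k_t \, \sigma(t) \, h_t$, where $k_t \in G_0$, $h_t \in F$ and $\sigma$ is a permutation of $T$. The formula
$$\be(t y t^{-1}) = \sigma(t) \, h_t y h_t^{-1} \, \sigma(t)^{-1} \quad\text{for}\;\; t \in T \; , \; y \in F_0 \; ,$$
defines a $\Psi$-preserving automorphism of $G_0$. Lemma \ref{lemma.invariance} applies to $\Ad g \circ \be^{-1}$ and proves the claim.

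Extending $\Psi$ by zero, we get a character of $G$. Denote by $\Mtil$ its GNS von Neumann algebra, generated by the unitaries $(u_g)_{g \in G}$. The subalgebra generated by $G_0$ is
$$\cP = *_{t \in T} \, u_t S u_t^* \; ,$$
and $\rL^2(\Mtil)$ is the orthogonal direct sum of the spaces $\rL^2(\cP) u_g$, $g \in G/G_0$. We define $M := p \Mtil p$.

\subsection{Proof of Proposition \ref{prop.filling}}

Write $g \in G$ as $g = k t h$ with $k \in G_0$, $t \in T$ and $h \in F$. Then $\rL^2(\cP) u_g = \rL^2(\cP) u_t u_h$. If $t \neq e$, this is a coarse $S$-$S$-bimodule, because $S$ and $u_t S u_t^*$ are distinct free factors of $\cP$. If $t = e$, it is the direct sum of $\rL^2(S) u_h$ and a coarse bimodule. Finally $p \rL^2(S) u_h p = \{0\}$ when $h \not\in F_0$. This proves statement 1.

In particular $P' \cap M = \C p$, so that $M$ is a II$_1$ factor. The projections $u_h p u_h^*$, $h \in F/F_0$, sum up to $1$, so that $\Mtil \cong \M_d(\C) \ot M$. The factor $\Mtil$ is generated by a representation of the Kazhdan group $G$. So $\Mtil$ is finitely generated and has property (T), and the same holds for $M$.

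To prove statement 2, consider as in \cite{PV09} the trace preserving embedding
$$\Delta : \Mtil \ovt Q \recht (\Mtil \ovt Q) \ovt \rL \Lambda : \Delta(u_g \ot x) = u_g \ot x \ot \lambda_{g G_0} \; .$$
By Lemma \ref{lemma.known}.3, we may assume that $\Delta(A_1) \embed \Mtil \ovt Q$. If a bounded net $a_n$ satisfies $\|E_{\cP \ovt Q}(a_n u_g^*)\|_2 \recht 0$ for all $g \in G$, then all Fourier coefficients of $\Delta(a_n)$ over $\Lambda$ tend to $0$. Therefore $A_1 \embed \cP \ovt Q$ inside $\Mtil \ovt Q$. We apply Lemma \ref{lemma.known}.1 and \ref{lemma.known}.2 to the resulting subbimodule and find that $A_1 \embed u_t S u_t^* \ovt Q$ for some $t$. Since $u_t S u_t^*$ is a finite direct sum of unitary conjugates of $P$, it follows that $A_1 \embed_{M \ovt Q} P \ovt Q$.

We thus find $k \geq 1$ and, writing $Q_k = \M_k(\C) \ot Q$, a normal unital $*$-homomorphism $\theta : A_1 \recht q_1 (P \ovt Q_k) q_1$ and a non-zero partial isometry $v \in q (\M_{1,k}(\C) \ot M \ovt Q) q_1$ with $a v = v \theta(a)$ for all $a \in A_1$. We choose them such that the bimodule defined by $\theta$ is contained in $q \rL^2(M \ovt Q)$. Then $\theta(A_1) \not\embed_{P \ovt Q_k} Q_k$. By statement 1, the bimodule $\rL^2(M \ovt Q_k) \ominus \rL^2(P \ovt Q_k)$ is contained in a multiple of $\rL^2(P \ovt Q_k) \ot_{Q_k} \rL^2(P \ovt Q_k)$. So its corner by $q_1$ has no non-zero $\theta(A_1)$-central vectors. This means that the relative commutant of $\theta(A_1)$ in $q_1 (M \ovt Q_k) q_1$ lies in $P \ovt Q_k$.

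Let $C$ be generated by $A_1$ and its relative commutant in $q(M \ovt Q)q$. We have shown that $v^* C v \subset P \ovt Q_k$, while $vv^* \in C$. So $C \embed P \ovt Q$. Since $A \subset C$, the proposition is proven. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The examples and their mixing properties}\label{sec.examples}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The groups}

Fix an infinite torsion-free hyperbolic Kazhdan group $\Gamma_0$, for instance a torsion-free cocompact lattice in $\operatorname{Sp}(2,1)$. It is icc. Put $\Sigma = \Z/2\Z * \Gamma_0$. By (G1), take a Kazhdan group $\Gamma$ that is hyperbolic relative to the proper subgroup $\Sigma$. Then $\Gamma$ is hyperbolic and $\Sigma$ has infinite index. An element of $\Gamma$ with a finite conjugacy class centralizes a finite index subgroup of $\Sigma$ and hence belongs to the icc group $\Sigma$. So $\Gamma$ is icc.

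For $m \geq 2$, we view $\Sigma$ as a subgroup of $\Gamma^m$ through the diagonal embedding. Then
\begin{equation}\label{eq.index}
\Gamma_0 \cap g^{-1} \Sigma g \;\;\text{has infinite index in}\;\; \Gamma_0 \quad\text{for all}\;\; g \in \Gamma^m - \Sigma \; .
\end{equation}
Indeed, assume that the index is finite for $g = (g_1,\ldots,g_m)$. Then every $\Sigma \cap g_j^{-1} \Sigma g_j$ is infinite, so that $g_j \in \Sigma$. Moreover, $g_1^{-1} g_j$ centralizes a finite index subgroup of $\Gamma_0$. So it belongs to the free factor $\Gamma_0$, and then it is trivial.

\subsection{The factors}

Let $N_0$ be a separable II$_1$ factor. A tensor product of two separable II$_1$ factors is finitely generated \cite{GP98}. So Proposition \ref{prop.filling} provides a finitely generated II$_1$ factor $D_1$ with property (T) that contains the tensor product of $N_0$ and infinitely many copies of $\rL \Gamma$. Put $D = D_1 \ovt \rL \Gamma$.

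Write $D = \M_2(\C) \ot D_0$ and choose a finite generating set $\cF \subset \cU(D_0)$ that contains the scalars $1$ and $i$. Define
$$r = \begin{pmatrix} 1 & 0 \\ 0 & -1 \end{pmatrix} \; , \quad s(u) = \begin{pmatrix} 0 & u \\ u^* & 0 \end{pmatrix} \; , \quad s'(u) = \frac{r + s(u)}{\sqrt{2}} \quad\text{for}\;\; u \in \cF \; .$$
These are distinct self-adjoint unitaries of trace zero and they generate $D$. Denote by $\cS$ the finite set of all of them. Note that
\begin{equation}\label{eq.pauli}
r \, s(1) = -i \, s(i) \; .
\end{equation}

Put $B = \rL \Gamma_0$ and $X = D * B$. For $s \in \cS$, let $A_s = \C 1 + \C s$ and $B_s = A_s * B \subset X$. We identify $B_s = \rL \Sigma$ in the natural way. Choose integers $m_s \geq 2$ such that for $s \neq s'$, either $m_{s'} \geq 2^{m_s}$ or $m_s \geq 2^{m_{s'}}$. Put $W_s = \rL(\Gamma^{m_s})$, so that $B_s \subset W_s$. Define $P$ as the free product with amalgamation over $X$ of the algebras
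$$X *_{B_s} W_s \; , \quad s \in \cS \; .$$
Write $W_s^\circ = \rL^2(W_s) \ominus \rL^2(B_s)$. The subspaces $\rL^2(X)$ and $W_s^\circ$, $s \in \cS$, of $\rL^2(P)$ are mutually orthogonal. We record three consequences of the description of an amalgamated free product by reduced words.
\begin{enumerate}
\item[(a)] We have $X = D *_{A_s} B_s$ with $A_s$ finite dimensional. So the $B_s$-$D$-bimodule $\rL^2(X)$, the $B_s$-$B_s$-bimodule $\rL^2(X) \ominus \rL^2(B_s)$ and the $D$-$D$-bimodule $\rL^2(X) \ominus \rL^2(D)$ are coarse.
\item[(b)] We have $P = Y_s *_{B_s} W_s$, where $Y_s$ is generated by $X$ and the $W_{s'}$, $s' \neq s$. So the $Y_s$-$W_s$-bimodule $\rL^2(P)$ and the $W_s$-$W_s$-bimodule $\rL^2(P) \ominus \rL^2(W_s)$ are of the form $\cK \ot_{B_s} \rL^2(W_s)$.
\item[(c)] Sorting the reduced words by their last letter outside $X$, we get for every $s$ a decomposition of $W_s$-$X$-bimodules
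$$\rL^2(P) = \bigl( \rL^2(W_s) \ot_{B_s} \rL^2(X) \bigr) \oplus \bigoplus_{t \in \cS} \bigl( \cK_t \ot_{B_t} W_t^\circ \ot_{B_t} \rL^2(X) \bigr)$$
for certain $W_s$-$B_t$-bimodules $\cK_t$. Likewise, the $X$-$X$-bimodule $\rL^2(P) \ominus \rL^2(X)$ is a direct sum of bimodules of the form $\cK \ot_{B_t} \rL^2(X)$.
\end{enumerate}
By (a) and (c), $\rL^2(P) \ominus \rL^2(D)$ is a coarse $D$-$D$-bimodule. So $P$ is a II$_1$ factor, and it is finitely generated. \emph{From now on, $M \supset P$ is the property (T) factor given by Proposition \ref{prop.filling}.} We put
$$\cV = \{D\} \cup \{W_s \mid s \in \cS\} \; .$$
Every $V \in \cV$ is a tensor product of two II$_1$ factors with property (T).

\begin{lemma}\label{lemma.mixing}
The following holds.
\begin{enumerate}
\item If $s \neq s'$, the $W_{s'}$-$W_s$-bimodule $\rL^2(M)$ is contained in one of the form $\cK \ot_{B_s} \rL^2(W_s)$.
\item For every $V \in \cV$, there is a sequence $a_n \in \cU(V)$ such that $\|E_{V'}(x a_n y)\|_2 \recht 0$ for all $y \in M$ and $V' \in \cV$, where $x \in M$ if $V' \neq V$ and $x \in M \ominus V$ if $V' = V$.
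\item There is a sequence $b_n \in \cU(B)$ such that $\|E_C(x b_n y)\|_2 \recht 0$ for all $x \in M \ominus C$ and $y \in M$, whenever $C = B$ or $C = W_s$ with $s \in \cS$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\rL^2(M) \ominus \rL^2(P)$ is coarse, (b) shows that the $Y_s$-$W_s$-bimodule $\rL^2(M)$ and the $W_s$-$W_s$-bimodule $\rL^2(M) \ominus \rL^2(W_s)$ are contained in bimodules of the form $\cK \ot_{B_s} \rL^2(W_s)$. This gives 1.

A group is not a finite union of cosets of infinite index subgroups. So there is a sequence $g_n \in \Gamma^{m_s}$ that eventually leaves every set $g \Sigma h$. The corresponding unitaries mix the $B_s$-$W_s$-bimodule $\rL^2(W_s)$. By the previous paragraph, this gives 2 for $V = W_s$.

By (a) and (c), the $W_s$-$D$-bimodules $\rL^2(M)$ and the $D$-$D$-bimodule $\rL^2(M) \ominus \rL^2(D)$ are coarse. So any sequence in $\cU(D)$ that tends weakly to $0$ gives 2 for $V = D$.

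For $g,g' \in \Gamma^{m_t} - \Sigma$, the set $\{h \in \Gamma_0 \mid g h g' \in \Sigma\}$ is, by \eqref{eq.index}, either empty or a coset of an infinite index subgroup. Choose a sequence $h_n \recht \infty$ in $\Gamma_0$ that eventually leaves each of these countably many sets, for all $t \in \cS$. The corresponding unitaries $b_n \in B$ tend weakly to $0$ and mix the $B_t$-$B$-bimodules $W_t^\circ$. By (c), the $W_s$-$B$-bimodule $\rL^2(P) \ominus \rL^2(W_s)$ is a direct sum of bimodules of the forms
$$\cK \ot_{B_t} W_t^\circ \quad\text{and}\quad \cK \ot_{B_t} \bigl(\rL^2(X) \ominus \rL^2(B_t)\bigr) \; .$$
Those of the second form are coarse by (a). So $(b_n)$ mixes the $W_s$-$B$-bimodule $\rL^2(M) \ominus \rL^2(W_s)$. The $B$-$B$-bimodule $\rL^2(M) \ominus \rL^2(B)$ is the direct sum of this bimodule, of $W_s^\circ$ and of the coarse bimodule $\rL^2(B_s) \ominus \rL^2(B)$. So it is mixed as well, and 3 follows.
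\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Central vectors in W$^*$-correlations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Since $N_0 \subset D$, Theorem \ref{thm.B} is contained in the following result.

\begin{theorem}\label{thm.central}
Let $D \subset M$ be as in Section \ref{sec.examples}. Every W$^*$-correlation $H$ of $M$ with itself is generated, as a right $M$-module, by its $D$-central vectors.
\end{theorem}

Fix $H$, with its algebra $Q$. We first show that $H$ is induced from each $V \in \cV$, and next that it is induced from $B$ in a way that is compatible with all the $W_s$.

\begin{lemma}\label{lemma.vertex}
For every $V \in \cV$, we have $\cR(V,V) = \cL(V,V)$. Denote this space by $K_V$. Then $K_V M$ is total in $H$ and $K_V \perp K_V x$ for all $x \in M \ominus V$.
\end{lemma}
\begin{proof}
{\bf Claim 1.} The spaces $\cR(V,V') M$, $V' \in \cV$, together are total in $H$.

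Their orthogonal complement is a right finite $V$-$M$-subbimodule $K$. Assume that $K \neq \{0\}$. By \eqref{eq.nondeg} and Proposition \ref{prop.filling}.2, $K$ contains a non-zero right finite $V$-$P$-subbimodule. The algebra $P \ovt Q$ is an iterated amalgamated free product of $D \ovt Q$, $B \ovt Q$ and the $W_s \ovt Q$, and $B \subset W_s$. So Lemma \ref{lemma.known}.2 provides a non-zero right finite $V$-$V'$-subbimodule of $K$ for some $V' \in \cV$. This is absurd.

{\bf Claim 2.} If $\cR(V,W_s) \neq \{0\}$, then $V$ does not contain a unital copy of $\rL(\Gamma^k)$ with $k = 2^{m_s}$.

Suppose that $H$ contains a non-zero right finite $\rL(\Gamma^{2^j})$-$\rL(\Gamma^j)$-subbimodule, for some $j \geq 1$. Split the algebra on the left in two halves and write $\rL(\Gamma^j) \ovt Q = (\rL(\Gamma^{j-1}) \ovt Q) \ovt \rL \Gamma$. Lemma \ref{lemma.known}.3 shows that the same holds for $j-1$. Starting from $j = m_s$, we arrive at $j = 0$, which contradicts \eqref{eq.nondeg}. This proves the claim.

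By the symmetric version of claim 1 and by Lemma \ref{lemma.mixing}.2, we can apply Lemma \ref{lemma.twosided} with $\cA = \cV$. It gives $\cR(V,V') \subset \cL(V,V')$ for all $V,V' \in \cV$. By symmetry, equality holds. If $V \neq V'$, one of the two algebras is a $W_s$ and the other one contains $\rL(\Gamma^k)$ with $k = 2^{m_s}$. So claim 2 or its symmetric version shows that $\cR(V,V') = \cL(V,V') = \{0\}$. Now claim 1 says that $K_V M$ is total. The orthogonality follows from Lemmas \ref{lemma.orth} and \ref{lemma.mixing}.2.
\end{proof}

We write $K_s$ instead of $K_{W_s}$.

\begin{lemma}\label{lemma.base}
We have $\cR(B,B) = \cL(B,B)$. This space, which we denote by $K_0$, has the following properties.
\begin{enumerate}
\item $K_0 M$ is total in $H$, and $K_0$ is orthogonal to $K_0 x$ and $x K_0$ for all $x \in M \ominus B$.
\item For every $s \in \cS$, the space $K_s$ is the closed linear span of $K_0 W_s$.
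\end{enumerate}
\end{lemma}
\begin{proof}
We first prove that $\cR(B,B) M$ is total. Let $f$ be the projection onto its orthogonal complement and assume that $f \neq 0$. Note that $f$ commutes with the left action of $B$ and the right action of $M \ovt Q$. Fix distinct $s,s' \in \cS$. Since $K_s M$ is total, $f K_s \neq \{0\}$. So $fH$ contains a non-zero right finite $B$-$W_s$-subbimodule $K$.

There is no non-zero right finite $B$-$B_s$-subbimodule of $K$. Otherwise, since $B$ has property (T) and $B_s = A_s * B$, Lemma \ref{lemma.known}.2 would provide a non-zero right finite $B$-$B$-subbimodule or $B$-$A_s$-subbimodule of $K$. The first is excluded by the definition of $f$ and the second by \eqref{eq.nondeg}.

Take generators $\xi_1,\ldots,\xi_k$ of $K$ and a $*$-homomorphism $\theta : B \recht \M_k(\C) \ot W_s \ovt Q$ with $b \xi_j = \sum_i \xi_i \, \theta(b)_{ij}$ for all $b \in B$. By Popa's theorem, there is a net $v_n \in \cU(B)$ such that all the nets $\theta(v_n)_{ij}$ mix the $(B_s \ovt Q)$-$(W_s \ovt Q)$-bimodule $\rL^2(W_s \ovt Q)$. By Lemma \ref{lemma.mixing}.1, it follows that
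$$\|E_{W_{s'} \ovt Q}(y \, \theta(v_n)_{ij} \, x)\|_2 \recht 0 \quad\text{for all}\;\; x,y \in M \ovt Q \; .$$
Let $K'$ be a right finite $W_{s'}$-$W_{s'}$-subbimodule. Since $B \subset W_{s'}$, the projection $e_{K'}$ commutes with the left action of $B$. By Lemma \ref{lemma.escape}, we get for all $x \in M \ovt Q$ that
$$\|e_{K'}(\xi_j x)\| = \|e_{K'}(v_n \xi_j x)\| \leq \sum_i \|e_{K'}(\xi_i \, \theta(v_n)_{ij} \, x)\| \recht 0 \; .$$
So $K$ is orthogonal to $K_{s'} M$, contradicting Lemma \ref{lemma.vertex}.

Thus $\cR(B,B) M$ is total and, by symmetry, so is $M \cL(B,B)$. By Lemma \ref{lemma.mixing}.3, we can apply Lemma \ref{lemma.twosided} and its symmetric version with $\cA = \{B\}$. They give $\cR(B,B) = \cL(B,B)$. The remaining part of statement 1 follows from Lemma \ref{lemma.orth}.

Since $K_s \subset \cR(B,W_s)$, Lemmas \ref{lemma.orth} and \ref{lemma.mixing}.3 also show that $K_0 \perp K_s (M \ominus W_s)$. By Lemma \ref{lemma.vertex}, this means that $K_0 \subset K_s$. Hence $e_{K_s}(\xi x) = \xi E_{W_s}(x)$ for all $\xi \in K_0$ and $x \in M$. Since $K_0 M$ is total, statement 2 follows.
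\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.central}]
By Lemma \ref{lemma.base}.1, the map $\xi \ot x \mapsto \xi x$ identifies $K_0 \ot_B \rL^2(M)$ with $H$. In particular, the subspaces $K_0 \ot_B \rL^2(X)$ and $K_0 \ot_B W_s^\circ$, $s \in \cS$, are mutually orthogonal. Write $D^\circ = \rL^2(D) \ominus \C 1$, $B^\circ = \rL^2(B) \ominus \C 1$ and
$$\cE_k = K_0 \ot (B^\circ)^{\ot (k-1)} \ot \rL^2(B) \quad\text{for}\;\; k \geq 1 \; .$$
Since $X = D * B$, we have
\begin{equation}\label{eq.fock}
K_0 \ot_B \rL^2(X) = K_0 \oplus \bigoplus_{k \geq 1} \cE_k \ot (D^\circ)^{\ot k} \; ,
\end{equation}
where $\xi d_1 b_1 \cdots d_k b_k$ corresponds to $(\xi \ot b_1 \ot \cdots \ot b_k) \ot (d_1 \ot \cdots \ot d_k)$. The subspace $K_0 \ot_B \rL^2(B_s)$ is obtained by replacing $(D^\circ)^{\ot k}$ with $\C s^{\ot k}$.

Let $\xi \in K_0$ and $s \in \cS$. Since $s \in W_s$, the vector $s \xi$ belongs to $K_s = K_0 \ot_B \rL^2(W_s)$. Since $s \in M \ominus B$, it is orthogonal to $K_0$. So we can write
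$$s \xi = \zeta_s + \sum_{k \geq 1} \omega_{s,k} \ot s^{\ot k} \quad\text{with}\;\; \zeta_s \in K_0 \ot_B W_s^\circ \;\;\text{and}\;\; \omega_{s,k} \in \cE_k \; .$$
Fix $u \in \cF$, put $s = s(u)$ and $s' = s'(u)$, and compare components in the equality $\sqrt{2} \, s' \xi = r \xi + s \xi$.
\begin{itemize}
\item The vectors $\zeta_r$, $\zeta_s$, $\zeta_{s'}$ lie in three orthogonal subspaces. So they are zero.
\item For $k \geq 2$, the tensors $r^{\ot k}$, $s^{\ot k}$, $(r+s)^{\ot k}$ are linearly independent. So $\omega_{r,k} = \omega_{s,k} = \omega_{s',k} = 0$.
\item For $k=1$, we get $\omega_{s',1} \ot (r+s) = \omega_{r,1} \ot r + \omega_{s,1} \ot s$. So $\omega_{s',1} = \omega_{s,1} = \omega_{r,1}$.
\end{itemize}
Expand $\omega_{r,1} \in K_0 \ot \rL^2(B)$ in the canonical unitaries $(\lambda_g)_{g \in \Gamma_0}$ of $B$. We have found bounded operators $T_g$ on $K_0$, \emph{independent of $s$}, such that
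\begin{equation}\label{eq.T}
s \xi = \sum_{g \in \Gamma_0} T_g(\xi) \, s \lambda_g \quad\text{for all}\;\; s \in \cS \; , \; \xi \in K_0 \; .
\end{equation}
We compute $r s(1) \xi$ in two ways, once by \eqref{eq.pauli} and once by applying \eqref{eq.T} twice. This gives
$$\sum_g T_g(\xi) \, r s(1) \lambda_g = \sum_{g,h} T_h T_g(\xi) \, r \lambda_h s(1) \lambda_g \; .$$
The terms on the right are mutually orthogonal. In \eqref{eq.fock}, those with $h \neq e$ belong to the summand $k=2$, while all other terms belong to the summand $k=1$. It follows that $T_e T_g = T_g$ and that $T_h T_g = 0$ for all $h \neq e$. By \eqref{eq.T}, the vectors $T_g(\xi)$ then commute with all $s \in \cS$. So they are $D$-central. Finally,
$$\xi = r (r \xi) = \sum_g r \, T_g(\xi) \, r \lambda_g = \sum_g T_g(\xi) \, \lambda_g \; .$$
Hence $K_0$ lies in the right $M$-module generated by the $D$-central vectors. Since $K_0 M$ is total, the theorem is proven.
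\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm.A} and Corollary \ref{cor.C}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $N$ be a II$_1$ factor. We treat two cases at the same time.

\textbf{Case 1.} $N = A \rtimes G$ is a cocycle crossed product. Put $Q = \rL G$ and let $\Delta : N \recht N \ovt Q$ be given by $\Delta(a u_g) = a u_g \ot \lambda_g$.

\textbf{Case 2.} $N = \rL^\infty(\mathbb{G})$ with $\mathbb{G}$ compact of Kac type. Put $A = \C 1$ and $Q = N$, and let $\Delta$ be the comultiplication.

In both cases, $(\tau \ot \id)\Delta(x) = \tau(x) 1$ and $(\id \ot \tau)\Delta(x) = E_A(x)$ for all $x \in N$, and both $\Delta(N)(1 \ot Q)$ and $\Delta(N)(N \ot 1)$ are total in $\rL^2(N \ovt Q)$. Let $N$ act on the left on $\rL^2(N \ovt Q)$ through $\Delta$ and let $N \ovt Q$ act on the right in the usual way. These formulas show that we get the standard left $N \ovt Q\op$-module, so that $\rL^2(N \ovt Q)$ is a W$^*$-correlation of $N$ with itself. They also show that, as an $N$-$N$-bimodule, it is isomorphic to $\rL^2(N) \ot_A \rL^2(N)$.

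Let $N_0 \subset M$ be as in Theorem \ref{thm.B} and assume that $\cH$ is a W$^*$-correlation between $M$ and $N$. By composition,
$$\cH \ot_N \bigl(\rL^2(N) \ot_A \rL^2(N)\bigr) \ot_N \overline{\cH} = \cH \ot_A \overline{\cH}$$
is a W$^*$-correlation of $M$ with itself. So it has a non-zero $N_0$-central vector. But $\cH \ot_A \overline{\cH}$ is the $\rL^2$-space of the commutant of the right $A$-action on $\cH$, with its canonical semifinite trace. Taking a spectral projection, we find a non-zero $N_0$-$A$-subbimodule of $\cH$ of finite dimension over $A$. After cutting with a central projection of $A$, it is finitely generated over $A$. This gives a non-zero normal $*$-homomorphism $N_0 \recht \M_k(\C) \ot A$, which is injective because $N_0$ is a factor. The first part of Corollary \ref{cor.C} is proven.

Every separable II$_1$ factor embeds into a non-amenable one. If we take the latter as $N_0$, the algebra $A$ cannot be amenable. This proves Theorem \ref{thm.A}.

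Finally, let $A$ be any separable tracial von Neumann algebra. Embed $A$ into a separable McDuff factor $C$. By Ozawa's theorem \cite{Oz02}, there is a separable II$_1$ factor $N_0$ that does not embed into $C$. Since $C$ is isomorphic to all its amplifications, $N_0$ does not embed into a corner of $\M_k(\C) \ot A$. This proves the second part of Corollary \ref{cor.C}. \qed

\begin{remark}
For our examples, some restriction on $A$ in Theorem \ref{thm.A} is needed: the amplification $\Mtil$ of $M$ is a cocycle crossed product of $\cP$ by the hyperbolic group $\Lambda$. So Theorem \ref{thm.A} does not contain the main result of \cite{FIT26}, which allows arbitrary $A$ but concerns virtual isomorphism and factors without property (T). Our methods also do not decide whether $M$ embeds into a group von Neumann algebra.
\end{remark}

\end{document}
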